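\documentclass[runningheads,envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\words}{\Sigma^*}
\newcommand{\cons}{\mathrm{cons}}
\newcommand{\snoc}{\mathrm{snoc}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}

\title{Complete Test Suites via Recurrences in Monoidal Closed Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Complete Test Suites via Recurrences}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A test suite is complete if passing it forces an implementation from a given class to recognize the same language as the specification. Kocsis and Rot proved that the W-method yields complete test suites for automata in monoidal closed categories, by constructing a bisimulation between the implementation and a minimal specification.

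We give a simpler proof. A weak state cover is a recurrence for the language of the implementation, and the tests show that the language of the specification satisfies the same recurrence with the same initial value. The argument rests on one induction on word length. It needs no bisimulation and no extension of the transition morphism to words, and it removes the minimality hypothesis.
\end{abstract}

\section{Introduction}

\emph{Conformance testing} compares a black-box implementation with a specification by running both on selected input words. The W-method of Vasilevskii~\cite{Vas} and Chow~\cite{Chow} selects words that reach each state of the implementation, take at most one further step, and end with a suffix that helps to identify a state of the specification. Passing these tests guarantees equivalence.

Kocsis and Rot~\cite{KR} extended this guarantee to automata in monoidal closed categories, which include weighted and deterministic nominal automata. Their main theorem concerns a weak state cover $c$ for an implementation $\M$ and a characterization morphism $w$ for a minimal specification $\Sp$. It says that $\Sp$ and $\M$ are equivalent if they agree on $c \cdot j_1 \cdot w$, where $j_1$ stands for the words of length at most one. Their proof relates the two state spaces by a bisimulation, and it moves between algebraic and coalgebraic semantics through an extended transition morphism $\delta^*$.

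In this paper, we prove the theorem without relating the state spaces. We use a single principle: \emph{a recurrence has exactly one solution with a given initial value}. Its first application expresses the behavior of a reached state in terms of the recognized language, and its second application shows that the two languages are equal. Minimality is never needed. The only result we use without proof is Mac Lane's coherence theorem, which serves to rebracket words.

\paragraph{Related work.}
The setting and the testing notions are those of~\cite{KR}, whose automata go back to Goguen~\cite{Gog}. The proof in~\cite{KR} generalizes an argument for Mealy machines due to Moerman~\cite{Moe} and reproduced by Kruger, Junges, and Rot~\cite{KJR}. We keep one step of these proofs, the chain of three equalities in~\eqref{eq:chain}. The Mealy machine argument uses bisimulation up to equivalence, so it already works with equivalent rather than equal states.

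Our other ingredients also have precedents. The uniqueness principle is an uncurried form of the finality of the coalgebra of languages~\cite{AM,US,KR}; we prove it directly. Replacing a prefix by an access sequence, one letter at a time, is the idea behind the counterexample analysis of Rivest and Schapire~\cite{RS}. Reading reachability followed by observation as the table $(x,y) \mapsto L(xy)$ is central to the framework of van Heerdt, Sammartino, and Silva~\cite{CALF}, who derive the W-method using factorization systems.

Recently, Kocsis, Koenders, Moerman, and Rot~\cite{KKMR} extended the W-method to strong functors with free algebras on symmetric monoidal closed categories. Their definition of observability is built on the extended transition morphism, and their completeness theorem again assumes a minimal (there: observable) specification. We do not treat general functors, and our step-by-step comparison of proofs is with~\cite{KR} only.

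\paragraph{Outline.}
Section~\ref{sec:overview} gives the argument for ordinary automata. Section~\ref{sec:wla} sets up words, recurrences, and automata in a category. Section~\ref{sec:tests} proves the theorem, Section~\ref{sec:app} draws two consequences of the proof, and Section~\ref{sec:concl} concludes. Two routine verifications are written out in Appendix~\ref{sec:appendix}.

\paragraph{Notation.}
Juxtaposition denotes composition and binds more tightly than $\otimes$. Identities are written $1$ and coproduct injections $\kappa_n$. We write $x \preceq y$ if $x$ factors through $y$, that is, if $x = yh$ for some $h$.

\section{Overview} \label{sec:overview}

Let $\Sp$ and $\M$ be deterministic automata over a set $\Sigma$, with languages $L_\Sp, L_\M \colon \words \to \{0,1\}$. Let $C$ and $W$ be sets of words, each containing the empty word $\varepsilon$. Suppose that for all $x \in C$ and $a \in \Sigma$, some word $\delta_C(x,a) \in C$ leads $\M$ to the same state as $xa$. Suppose also that two states of $\Sp$ that agree on $W$ agree on all words.

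\paragraph{A recurrence.}
By the choice of $\delta_C$, the language $L = L_\M$ satisfies
\begin{equation} \label{eq:set}
L(xaz) = L(\delta_C(x,a)\,z) \qquad (x \in C,\ a \in \Sigma,\ z \in \words).
\end{equation}
This rule shortens the suffix from $az$ to $z$ while keeping the prefix in $C$. Starting from the prefix $\varepsilon$, it computes every value of $L$ from the values on $C$.

\paragraph{The tests.}
Assume that $L_\Sp$ and $L_\M$ agree on $C \cdot \Sigma^{\le 1} \cdot W$. When $z \in W$, both words in~\eqref{eq:set} are tests, so $L_\Sp$ satisfies~\eqref{eq:set} for these $z$. By the assumption on $W$, it does so for all $z$. The two languages thus obey the same recurrence and agree on $C$. Hence they are equal.

\paragraph{Passing to categories.}
We tacitly used that the state reached by $x$ answers $L(xz)$ on input $z$. In a category, this needs a proof. But as functions of $(x,z)$, both quantities satisfy $g(x,az) = g(xa,z)$ and $g(x,\varepsilon) = L(x)$. This is a recurrence of the same kind, so one lemma does both jobs.

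\section{Words, Recurrences, and Automata} \label{sec:wla}

Our standing assumptions are those of~\cite{KR}. The category $(\mathcal{C}, \otimes, I)$ is monoidal closed and has binary products and countable coproducts. Each functor $X \otimes -$ preserves countable coproducts, as does $- \otimes X$, being a left adjoint. No symmetry is assumed. The unitors are $\lambda$ and $\rho$, and the associator is $\alpha \colon (X \otimes Y) \otimes Z \to X \otimes (Y \otimes Z)$. Currying is the bijection $\tau \colon \mathcal{C}(Z \otimes X, Y) \to \mathcal{C}(Z, [X,Y])$, with inverse $h \mapsto \ev(h \otimes 1)$. We fix an alphabet object $\Sigma$ and an output object $O$.

A morphism is \emph{canonical} if it is formally built from identities, $\alpha$, $\lambda$, $\rho$, and their inverses by composition and $\otimes$. The coherence theorem~\cite[Section~VII.2]{ML} states that there is exactly one canonical morphism between any two formal bracketings of the same string of objects, with copies of $I$ inserted at will. This morphism is invertible.

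\subsection{Words}

\begin{definition}
Put $\Sigma^0 = I$, $\Sigma^{n+1} = \Sigma^n \otimes \Sigma$, and $\words = \sum_{n \in \mathbb{N}} \Sigma^n$. Let $\cons_n \colon \Sigma \otimes \Sigma^n \to \Sigma^{n+1}$ and $\mu_{m,n} \colon \Sigma^m \otimes \Sigma^n \to \Sigma^{m+n}$ be canonical. Define $\cons \colon \Sigma \otimes \words \to \words$, $\snoc \colon \words \otimes \Sigma \to \words$, and $\mu \colon \words \otimes \words \to \words$ on summands by
\begin{gather*}
\cons(1 \otimes \kappa_n) = \kappa_{n+1}\cons_n, \qquad
\snoc(\kappa_n \otimes 1) = \kappa_{n+1}, \\
\mu(\kappa_m \otimes \kappa_n) = \kappa_{m+n}\mu_{m,n}.
\end{gather*}
Finally, put $j_k = [\kappa_n]_{n \le k} \colon \sum_{n \le k} \Sigma^n \to \words$ and $\eta = \kappa_1\lambda^{-1} \colon \Sigma \to \words$.
\end{definition}

These operations satisfy
\begin{gather}
\mu(1 \otimes \kappa_0) = \rho, \qquad
\mu(\kappa_0 \otimes 1) = \lambda, \qquad
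\mu(1 \otimes \eta) = \snoc, \label{eq:units} \\
\mu(1 \otimes \cons)\alpha = \mu(\snoc \otimes 1), \label{eq:shift}
\end{gather}
because on each summand, both sides are a canonical morphism followed by the same injection (see Appendix~\ref{app:words}).

The \emph{concatenation} of $x \colon X \to \words$ and $y \colon Y \to \words$ is $x \cdot y = \mu(x \otimes y)$, and $x \cdot y \cdot z$ means $(x \cdot y) \cdot z$. We say that $x$ \emph{contains the empty word} if $\kappa_0 \preceq x$. Concatenation is monotone for $\preceq$, since $(xh) \cdot (yk) = (x \cdot y)(h \otimes k)$. By~\eqref{eq:units}, we have $x = (x \cdot \kappa_0)\rho^{-1} = (\kappa_0 \cdot x)\lambda^{-1}$, so
\begin{equation} \label{eq:pad}
x \preceq x \cdot y \quad\text{and}\quad x \preceq y \cdot x
\qquad \text{if $y$ contains the empty word.}
\end{equation}

\subsection{Recurrences}

The next definition is the categorical form of $g(x,az) = g(d(x,a),z)$.

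\begin{definition}
A \emph{recurrence} on $X$ is a morphism $d \colon X \otimes \Sigma \to X$. A morphism $g \colon X \otimes \words \to O$ \emph{solves} $d$ if
\[ g(1 \otimes \cons)\alpha = g(d \otimes 1). \]
The \emph{initial value} of $g$ is $g(1 \otimes \kappa_0)\rho^{-1} \colon X \to O$.
\end{definition}

\begin{lemma} \label{lem:unique}
A recurrence $d$ on $X$ has exactly one solution with a given initial value $e \colon X \to O$.
\end{lemma}
\begin{proof}
Giving $g$ amounts to giving its components $g_n = g(1 \otimes \kappa_n) \colon X \otimes \Sigma^n \to O$. The initial value is $e$ exactly when $g_0 = e\rho$. Restricting to the summands $(X \otimes \Sigma) \otimes \Sigma^n$, we see that $g$ solves $d$ exactly when
\[ g_{n+1}(1 \otimes \cons_n)\alpha = g_n(d \otimes 1) \qquad \text{for all } n. \]
As $(1 \otimes \cons_n)\alpha$ is invertible, these equations define the $g_n$ uniquely, by induction on $n$. \qed
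\end{proof}

\subsection{Automata}

\begin{definition}
An \emph{automaton} $\A = (Q,i,\delta,f)$ consists of an object $Q$ and morphisms $i \colon I \to Q$, $\delta \colon Q \otimes \Sigma \to Q$, and $f \colon Q \to O$.
\begin{enumerate}
\item[(i)] Its \emph{reachability morphism} $r_\A \colon \words \to Q$ is given by $r_\A\kappa_0 = i$ and $r_\A\kappa_{n+1} = \delta(r_\A\kappa_n \otimes 1)$. Its \emph{language} is $L_\A = f r_\A$.
\item[(ii)] Its \emph{observation morphism} $o_\A \colon Q \otimes \words \to O$ is the solution of $\delta$ with initial value $f$. We put $l_\A = \tau(o_\A) \colon Q \to [\words,O]$, and call $\A$ \emph{minimal} if $l_\A$ is monic.
\end{enumerate}
\end{definition}

The second clause for $r_\A$ says, summand by summand, that
\begin{equation} \label{eq:reach}
r_\A\,\snoc = \delta(r_\A \otimes 1).
\end{equation}
Thus $r_\A$ is the algebra homomorphism of that name in~\cite{KR}. Likewise, $l_\A$ is the coalgebra homomorphism of that name in~\cite{KR}, whose defining equations become those of $o_\A$ upon uncurrying (see Appendix~\ref{app:obs}).

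\begin{lemma} \label{lem:table}
For every automaton $\A$ and all $x \colon X \to \words$ and $y \colon Y \to \words$,
\[ L_\A(x \cdot y) = o_\A(r_\A x \otimes y). \]
\end{lemma}
\begin{proof}
We drop the subscript $\A$. It suffices to prove $L\mu = o(r \otimes 1)$ and precompose with $x \otimes y$. By~\eqref{eq:shift} and~\eqref{eq:units}, $L\mu$ solves the recurrence $\snoc$ with initial value $L$. So does $o(r \otimes 1)$, since by naturality, the definition of $o$, and~\eqref{eq:reach},
\begin{align*}
o(r \otimes \cons)\alpha
  &= o(1 \otimes \cons)\alpha\,((r \otimes 1) \otimes 1) \\
  &= o(\delta(r \otimes 1) \otimes 1) = o(r \otimes 1)(\snoc \otimes 1), \\
o(r \otimes \kappa_0)\rho^{-1}
  &= o(1 \otimes \kappa_0)\rho^{-1} r = fr = L.
\end{align*}
Now apply Lemma~\ref{lem:unique}. \qed
\end{proof}

\section{Test Suites and Completeness of the W-method} \label{sec:tests}

We recall the testing notions of~\cite[Section~4]{KR}. A \emph{test suite} is any morphism $t \colon T \to \words$. Automata $\Sp$ and $\M$ \emph{agree on} $t$, written $\Sp \sim_t \M$, if $L_\Sp t = L_\M t$. In that case they agree on every $s \preceq t$. They are \emph{equivalent}, written $\Sp \sim \M$, if $L_\Sp = L_\M$.

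\begin{definition}
Let $c \colon C \to \words$ and $w \colon W \to \words$ contain the empty word.
\begin{enumerate}
\item[(i)] Given $\delta_C \colon C \otimes \Sigma \to C$, the pair $(c,\delta_C)$ is a \emph{weak state cover} for $\M$ if $r_\M\,\snoc(c \otimes 1) = r_\M\, c\,\delta_C$.
\item[(ii)] The morphism $w$ is a \emph{characterization morphism} for $\Sp$ if $[w,1]\,l_\Sp\, q = [w,1]\,l_\Sp\, q'$ implies $l_\Sp\, q = l_\Sp\, q'$, for all parallel morphisms $q, q'$ into the state object of $\Sp$.
\end{enumerate}
\end{definition}

Since $[w,1] = \tau(\ev(1 \otimes w))$, the implication in (ii) uncurries to
\begin{equation} \label{eq:char}
o_\Sp(q \otimes w) = o_\Sp(q' \otimes w)
\quad\Longrightarrow\quad
o_\Sp(q \otimes 1) = o_\Sp(q' \otimes 1).
\end{equation}

The following is the main theorem of~\cite{KR}, with the hypothesis that $\Sp$ is minimal deleted.

\begin{theorem} \label{thm:main}
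Let $(c,\delta_C)$ be a weak state cover for an automaton $\M$, let $w$ be a characterization morphism for an automaton $\Sp$, and put $t = c \cdot j_1 \cdot w$. If $\Sp \sim_t \M$, then $\Sp \sim \M$.
\end{theorem}
\begin{proof}
Consider the two morphisms $u = \snoc(c \otimes 1)$ and $v = c\,\delta_C$ from $C \otimes \Sigma$ to $\words$. By~\eqref{eq:units} and~\eqref{eq:pad},
\[ u = c \cdot \eta \preceq c \cdot j_1, \qquad v \preceq c \preceq c \cdot j_1 \preceq t. \]
Hence $u \cdot w$, $v \cdot w$, and $c$ factor through $t$, and the automata agree on all three.

Since $r_\M u = r_\M v$, Lemma~\ref{lem:table} gives $L_\M(u \cdot y) = L_\M(v \cdot y)$ for every $y$. In particular,
\begin{equation} \label{eq:chain}
L_\Sp(u \cdot w) = L_\M(u \cdot w) = L_\M(v \cdot w) = L_\Sp(v \cdot w).
\end{equation}
By Lemma~\ref{lem:table}, this is the premise of~\eqref{eq:char} for $q = r_\Sp u$ and $q' = r_\Sp v$, and the conclusion of~\eqref{eq:char} reads $L_\Sp(u \cdot 1) = L_\Sp(v \cdot 1)$.

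Thus $L_\A(u \cdot 1) = L_\A(v \cdot 1)$ holds for both $\A = \M$ and $\A = \Sp$. Put $g_\A = L_\A(c \cdot 1) \colon C \otimes \words \to O$. By naturality of $\alpha$ and~\eqref{eq:shift},
\[ g_\A(1 \otimes \cons)\alpha = L_\A(u \cdot 1) = L_\A(v \cdot 1) = g_\A(\delta_C \otimes 1). \]
So $g_\Sp$ and $g_\M$ both solve $\delta_C$. By~\eqref{eq:units}, their initial values are $L_\Sp c$ and $L_\M c$, which are equal. Lemma~\ref{lem:unique} gives $g_\Sp = g_\M$, that is, the automata agree on $c \cdot 1$. As $1_{\words} \preceq c \cdot 1$ by~\eqref{eq:pad}, we conclude that $L_\Sp = L_\M$. \qed
\end{proof}

\begin{remark}
Appealing to coherence shortens the verification of~\eqref{eq:units} and~\eqref{eq:shift}, and would shorten parts of~\cite{KR} as well. The structural saving is separate: the following steps of that proof no longer occur.
\begin{enumerate}
\item[(i)] The construction of $\delta^* \colon Q \otimes \words \to Q$ and the four inductions relating it to $\cons$, $r_\A$, $l_\A$, and $\mu$. Their place is taken by Lemma~\ref{lem:table}, which is an instance of Lemma~\ref{lem:unique}.
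\item[(ii)] Aczel--Mendler bisimulations, their description for automata, and their soundness for final semantics.
\item[(iii)] The passage from equal behaviors to equal states, which needs minimality, and the closing translation from coalgebraic to algebraic equivalence. Our induction yields an equation between $L_\Sp$ and $L_\M$ directly.
\end{enumerate}
No new tool is needed in exchange, since Lemma~\ref{lem:unique} is already required for $l_\A$ to be well defined.
\end{remark}

Completeness of the generalized W-method follows, again for an arbitrary specification.

\begin{corollary} \label{cor:W}
Let $p \colon P \to \words$, let $k \in \mathbb{N}$, and let $w$ be a characterization morphism for $\Sp$. Suppose that $(p \cdot j_k, d)$ is a weak state cover for $\M$ for some $d$. If $\Sp$ and $\M$ agree on $p \cdot j_{k+1} \cdot w$, then $\Sp \sim \M$.
\end{corollary}
\begin{proof}
On $(\Sigma^l \otimes \Sigma^m) \otimes \Sigma^n$, both $\mu(\mu \otimes 1)$ and $\mu(1 \otimes \mu)\alpha$ are a canonical morphism followed by $\kappa_{l+m+n}$, so they are equal. Moreover, $j_k \cdot j_1 \preceq j_{k+1}$, because the components of $j_k \cdot j_1$ are $\kappa_{m+n}\mu_{m,n}$ with $m+n \le k+1$. Therefore
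\[ (p \cdot j_k) \cdot j_1 = (p \cdot (j_k \cdot j_1))\alpha \preceq p \cdot j_{k+1}, \]
and Theorem~\ref{thm:main} applies with $c = p \cdot j_k$. \qed
\end{proof}

\section{Applications} \label{sec:app}

\subsection{Non-minimal Specifications}

The completeness theorems for weighted and nominal automata in~\cite[Section~5]{KR} use minimality only to invoke the generalized W-method. By Corollary~\ref{cor:W}, they hold without it.

The bisimulation constructed in~\cite{KR} is not available in this generality. Over the alphabet $\{a\}$, let $\M$ have a single accepting state $m$, and let $\Sp$ have two accepting states $s_0$ and $s_1$ that are exchanged by $a$, with $s_0$ initial. Theorem~\ref{thm:main} applies with $C = W = \{\varepsilon\}$. Yet the pairs of states reached by $C$ form the relation $\{(s_0,m)\}$, which is not a bisimulation.

\subsection{Categories without Internal Homs}

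Internal homs and products served only to match our definitions with those of~\cite{KR}. If~\eqref{eq:char} is taken as the condition on characterization morphisms, the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:W} apply unchanged in any monoidal category with countable coproducts that $\otimes$ preserves in each variable. An example is the category of sets and finitely supported stochastic maps, with the Cartesian product of sets as tensor and disjoint union as coproduct. Its automata with $O = \{0,1\}$ are probabilistic automata.

\section{Conclusion and Future Work} \label{sec:concl}

We derived the completeness theorem of Kocsis and Rot from two applications of the uniqueness of solutions to a recurrence, without assuming minimality. It remains to be seen whether this view also simplifies methods in which the distinguishing suffixes depend on the state reached. Another question is for which of the functors considered in~\cite{KKMR} minimality can be dropped.

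\appendix

\section{Details for Section~\ref{sec:wla}} \label{sec:appendix}

\subsection{The Word Identities} \label{app:words}

Since $\otimes$ preserves countable coproducts in each variable, the identities~\eqref{eq:units} and~\eqref{eq:shift} can be checked on summands. The definitions and naturality give the following restrictions.
\[
\begin{array}{l@{\quad}l@{\quad}l@{\quad}l}
\text{identity} & \text{precomposed with} & \text{left side} & \text{right side} \\ \hline
\text{\eqref{eq:units}, first} & \kappa_m \otimes 1 & \kappa_m\mu_{m,0} & \kappa_m\rho \\
\text{\eqref{eq:units}, second} & 1 \otimes \kappa_n & \kappa_n\mu_{0,n} & \kappa_n\lambda \\
\text{\eqref{eq:units}, third} & \kappa_m \otimes 1 & \kappa_{m+1}\mu_{m,1}(1 \otimes \lambda^{-1}) & \kappa_{m+1} \\
\text{\eqref{eq:shift}} & (\kappa_m \otimes 1) \otimes \kappa_n & \kappa_{m+n+1}\mu_{m,n+1}(1 \otimes \cons_n)\alpha & \kappa_{m+n+1}\mu_{m+1,n}
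\end{array}
\]
In each row, the injection is preceded by canonical morphisms with the same formal source and target. These are equal by coherence.

\subsection{The Observation Morphism} \label{app:obs}

In~\cite{KR}, $l_\A$ is the unique homomorphism of $(O \times [\Sigma,-])$-coalgebras from $(Q, \langle f, \tau(\delta) \rangle)$ to $([\words,O], \langle \ev_0, \partial \rangle)$, where
\[ \ev_0 = \ev(1 \otimes \kappa_0)\rho^{-1}, \qquad \partial = \tau(\tau(\ev(1 \otimes \cons)\alpha)). \]
Let $l \colon Q \to [\words,O]$ be any morphism and put $o = \ev(l \otimes 1)$. Then $l$ is such a homomorphism if and only if $\ev_0\, l = f$ and $\partial\, l = [1,l]\,\tau(\delta)$.

By naturality of $\rho$, the first equation reads $o(1 \otimes \kappa_0)\rho^{-1} = f$. Uncurrying the second equation twice gives
\[ \ev(1 \otimes \cons)\alpha\,((l \otimes 1) \otimes 1) = \ev(l\delta \otimes 1), \]
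which by naturality of $\alpha$ reads $o(1 \otimes \cons)\alpha = o(\delta \otimes 1)$. So $l$ is a homomorphism exactly when $o$ solves $\delta$ with initial value $f$, that is, when $l = \tau(o_\A)$.

\end{document}
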